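\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hamburger moment problems with gaps]{A short solution of four truncated Hamburger moment problems with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A60, 47A57; Secondary 15A83.}
\keywords{Hamburger moment problem, missing moments, representing measure, Gram matrix}

\begin{abstract}
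We give a short, self-contained proof of Zalar's solution of the truncated Hamburger moment problem of degree $2k$ with gaps $(\beta_{2k-1})$, $(\beta_{2k-2},\beta_{2k-1})$, $(\beta_1)$ and $(\beta_1,\beta_2)$, including the minimal number of atoms. Necessity of the conditions is obtained by counting points of the support. For sufficiency we choose a vector on a chord of a Euclidean ball and diagonalize a symmetric matrix. For the gaps $(\beta_1,\beta_2)$ we also correct the original count of atoms, which overlooks a possible atom at the origin.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta=(\beta_0,\ldots,\beta_{2k})$ be a real sequence with $\beta_0>0$ in which some entries, the \textbf{gaps}, are left unspecified. A \textbf{representing measure} for $\beta$ is a positive Borel measure $\mu$ on $\RR$, with finite moments up to order $2k$, such that
\[
\beta_i=\int_\RR t^i\,d\mu(t)\quad\text{whenever $\beta_i$ is specified.}
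\]
To solve the \textbf{truncated Hamburger moment problem (THMP) with gaps} is to decide from the specified entries whether such a measure exists. A measure is \textbf{$r$-atomic} if its support has exactly $r$ points. The partial Hankel matrix $A_\beta=(\beta_{i+j})_{i,j=0}^k$ is \textbf{partially positive semidefinite (ppsd)} if each of its principal submatrices without gaps is positive semidefinite.

The problem without gaps was settled in full by Curto and Fialkow \cite{CF91}; for completions of partial Hankel matrices see \cite{CJ}. Gaps appear when a moment problem on a plane curve is pulled back along a parametrization. With this motivation Zalar \cite{Zal} solved four cases:
\begin{enumerate}
\item $(\beta_{2k-1})$, in \cite[Theorem 3.1]{Zal}. This covers the curve $y=x^3$, treated earlier by Fialkow \cite{Fia11}.
\item $(\beta_{2k-2},\beta_{2k-1})$, in \cite[Theorem 3.5]{Zal}. This covers $y=x^4$ with one extra moment.
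\item $(\beta_1)$, in \cite[Theorem 4.1]{Zal}. This covers $y^2=x^3$.
\item $(\beta_1,\beta_2)$, in \cite[Theorem 4.5]{Zal}. This covers $y^3=x^4$ with one extra moment.
\end{enumerate}
The reduction to one variable was carried further in \cite{ZalS,ZalC,NZZ}, and Fialkow and Zalar \cite{FZ} gave another proof for the pure case of $y=x^3$, based on the Core Variety Theorem. We know of no proof of all four theorems other than the original one. It uses the Curto--Fialkow theorem, the rank theory of singular Hankel matrices, the quotient formula for Schur complements, and results on matrix completions, on kernels of submatrices and on subsequences of moment sequences.

In this article we prove the four theorems from the spectral theorem for symmetric matrices and polynomial interpolation. The savings come from three observations.
\begin{itemize}
\item The alternatives in each theorem correspond to the possible sizes of the support of a measure. So their necessity requires no theory of Hankel matrices.
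\item Instead of filling in the matrix and tracking the ranks of its submatrices, one can add one or two vectors to a family with known Gram matrix. The only nondegeneracy condition to check is that the last vector lies in the span of the others. This test is the same for singular and nonsingular data, and small $k$ is not exceptional.
\item Mass at the origin affects only $\beta_0$. In cases (3) and (4) it is therefore enough to match the other moments with total mass at most $\beta_0$.
\end{itemize}

Producing a measure from a shift operator on Gram vectors is classical; see \cite{Sim98,Zag}. Our Lemma \ref{chain} is the operator form of the flat case of \cite{CF91}, and we include its proof. The interval $[y_-,y_+]$ below is the one from the completion lemma \cite[Lemma 2.11]{Zal}. Two steps follow the strategy of \cite{Zal}, with shorter arguments: showing that one of the two endpoints works in Theorem \ref{T3}(a), and reducing Theorem \ref{T4}(a) to the case of one gap.

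All assertions of the four theorems are proved below, with one necessary change. The final sentence of \cite[Theorem 4.5]{Zal}, on the number of atoms, is false as stated (Example \ref{counter}). We show that it is true if an atom at the origin is not counted, and we also give the criterion when all atoms are counted. The applications to curves are obtained in \cite{Zal} by substitution, and we do not repeat them.

\subsection{Reader's guide}
Section \ref{S2} contains the tools: Gram matrices (Subsection \ref{S21}), the passage from vectors to measures and back (Subsections \ref{S22} and \ref{S23}), and the chord common to the four problems (Subsection \ref{S24}). Section \ref{S3} treats the gaps at the end of the sequence (Theorems \ref{T1} and \ref{T2}), and Section \ref{S4} those at the beginning (Theorems \ref{T3} and \ref{T4}).

\section{Preliminaries}\label{S2}

All spaces are real. The column space of a matrix $A$ is $\cC(A)$, its Moore--Penrose inverse is $A^+$, and $A\succ0$ means that $A$ is positive definite.

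\subsection{Gram matrices}\label{S21}
A matrix $A$ is positive semidefinite exactly when it is the Gram matrix of a family of vectors $(v_i)$. The family is unique up to an isometry of its span, which has dimension $\Rank A$. Let $P$ be the orthogonal projection onto this span. For a vector $v$ with $Pv=\sum a_iv_i$, the column $b=(\ip v{v_i})_i$ equals $Aa$. So the columns arising in this way are the elements of $\cC(A)$. If $b'$ arises from $v'$, then $AA^+A=A$ gives
\begin{equation}\label{proj}
b^TA^+b'=\ip{Pv}{Pv'}.
\end{equation}

\subsection{Chains}\label{S22}
Vectors $e_a,\ldots,e_b$ form a \textbf{chain} if $\ip{e_i}{e_j}$ depends only on $i+j$. A chain $e_0,\ldots,e_k$ \textbf{fits} $\beta$ if $\ip{e_i}{e_j}=\beta_{i+j}$ whenever $\beta_{i+j}$ is specified.

\begin{lemma}\label{chain}
Let $e_a,\ldots,e_b$ be a chain in a Euclidean space $V$ spanned by $e_a,\ldots,e_{b-1}$. Then there is a symmetric operator $T$ on $V$ with $Te_i=e_{i+1}$ for $a\le i<b$. If $a=0$, there is a $(\dim V)$-atomic measure $\mu$ with $\int t^{i+j}d\mu=\ip{e_i}{e_j}$ for $0\le i,j\le b$.
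\end{lemma}

\begin{proof}
For $j<b$ we have $\ip{\sum_{i<b}\alpha_ie_{i+1}}{e_j}=\ip{\sum_{i<b}\alpha_ie_i}{e_{j+1}}$. As these $e_j$ span $V$, the identity shows that $T$ is well defined and symmetric. If $a=0$, write $e_0=\sum_\lambda u_\lambda$, where the $u_\lambda\ne0$ are eigenvectors of $T$ for distinct eigenvalues $\lambda$. Then $e_i=\sum_\lambda\lambda^iu_\lambda$, so the $u_\lambda$ form an orthogonal basis of $V$. Take $\mu=\sum_\lambda\|u_\lambda\|^2\delta_\lambda$.
\end{proof}

\subsection{Consecutive powers}\label{S23}
For a representing measure $\mu$, let $N_0$ and $N$ be the numbers of points, possibly infinite, of $\supp\mu$ and of $\supp\mu\setminus\{0\}$.

\begin{lemma}\label{powers}
Let $0\le a\le b\le k$. The span of $t^a,\ldots,t^b$ in $L^2(\mu)$ has dimension $\min(b-a+1,N_0)$ if $a=0$, and $\min(b-a+1,N)$ if $a\ge1$.
\end{lemma}

\begin{proof}
A polynomial $t^ag$ is zero in $L^2(\mu)$ exactly when $g$ vanishes on $\supp\mu$, with the origin removed if $a\ge1$. Vanishing at $M$ points imposes $\min(b-a+1,M)$ independent conditions on polynomials $g$ of degree at most $b-a$.
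\end{proof}

\subsection{The chord}\label{S24}
To each pattern of gaps we attach a set $B$ and indices $p,q$. If there are two gaps, we also use $m=(p+q)/2$.
\[
\begin{array}{c|c|c|c|c|c}
\text{gaps}&\text{range of }k&B&p&q&m\\ \hline
(\beta_{2k-1})&k\ge1&\{0,\ldots,k-1\}&k-1&k&\\
(\beta_{2k-2},\beta_{2k-1})&k\ge2&\{0,\ldots,k-2\}&k-2&k&k-1\\
(\beta_1)&k\ge2&\{1,\ldots,k\}&1&0&\\
(\beta_1,\beta_2)&k\ge3&\{2,\ldots,k\}&2&0&1
\end{array}
\]
Put
\[
C=B\setminus\{p\},\qquad D=C\cup\{q\},\qquad A_I=(\beta_{i+j})_{i,j\in I},\qquad r=\Rank A_B.
\]
The maximal principal submatrices of $A_\beta$ without gaps are $A_B$ and $A_D$. Assume that they are positive semidefinite, that is, that $A_\beta$ is ppsd. With the columns $b_{I,j}=(\beta_{i+j})_{i\in I}$, write $\pi_I(j,l)=b_{I,j}^TA_I^+b_{I,l}$, which is $0$ for $I=\emptyset$. Define
\[
y_\pm=\pi_C(p,q)\pm\sqrt{\big(\beta_{2p}-\pi_C(p,p)\big)\big(\beta_{2q}-\pi_C(q,q)\big)}.
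\]
The factors under the root are the Schur complements $A_B/A_C$ and $A_D/A_C$. For two gaps define also
\[
s=b_{B,m},\qquad c=s^TA_B^+s.
\]

We now interpret these numbers. Fix vectors $e_i$, $i\in B$, with Gram matrix $A_B$. Let $E_I$ be the span of the $e_i$ with $i\in I$, and let $E=E_B$, so that $\dim E=r$. If $s\in\cC(A_B)$, Subsection \ref{S21} provides $h\in E$ with
\begin{equation}\label{h}
\ip h{e_i}=\beta_{m+i}\quad(i\in B),\qquad \|h\|^2=c.
\end{equation}
Next, $A_D$ is the Gram matrix of the $e_i$, $i\in C$, and one more vector in some space containing $E_C$. Let $f$ be the projection of that vector onto $E_C$, and $d$ its distance from $E_C$. Then $\|f\|^2+d^2=\beta_{2q}$. If $E\ne E_C$, let $n\in E$ be the unit vector orthogonal to $E_C$ with $\ip n{e_p}>0$. If $E=E_C$, let $n=0$. Thus
\[
L:=\{v\in E\colon \ip v{e_i}=\beta_{q+i}\text{ for all }i\in C\}=f+\RR n
\]
is a line or a point. The \textbf{chord} is $\Sigma=\{v\in L\colon\|v\|^2\le\beta_{2q}\}$.

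\begin{lemma}\label{chord}
The chord is the segment with endpoints $f_\pm=f\pm dn$. Moreover:
\begin{enumerate}
\item The map $v\mapsto\ip v{e_p}$ is injective on $L$ and sends $f_\pm$ to $y_\pm$.
\item A vector $v\in\Sigma$ has $\|v\|^2=\beta_{2q}$ if and only if $v\in\{f_-,f_+\}$ and $\Rank A_D\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from $\|f+\lambda n\|^2=\beta_{2q}-d^2+\lambda^2\|n\|^2$. By \eqref{proj}, $\pi_C(p,q)=\ip f{e_p}$ and the factors under the root are $\ip n{e_p}^2$ and $d^2$. This and the choice of $n$ give (1). If $n\ne0$, then $\Rank A_D\le\dim E_C+1=r$, and $\|v\|^2=\beta_{2q}$ holds exactly at the endpoints. If $n=0$, then $v=f$ and both sides of (2) say that $d=0$.
\end{proof}

When a representing measure $\mu$ is given, $A_B$ and $A_D$ are Gram matrices of powers of $t$ in $L^2(\mu)$. So $A_\beta$ is ppsd, and we take $e_i=t^i$ for $i\in B$. In particular $N_0\ge r$.

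\begin{lemma}\label{nec}
Let $\mu$ be a representing measure and $y=\int t^{p+q}d\mu$.
\begin{enumerate}
\item We have $y_-\le y\le y_+$.
\item For two gaps, $s\in\cC(A_B)$ and $c\le y$, with equality if and only if $t^m\in E$.
\item If $\mu$ is $r$-atomic, then $\Rank A_D\le r$ and, for two gaps, $c\in\{y_-,y_+\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $E$. Then $Pt^q\in\Sigma$ and $\ip{Pt^q}{e_p}=y$, which gives (1). For (2), note that $s=(\ip{t^m}{e_i})_{i\in B}$, $c=\|Pt^m\|^2$ and $y=\|t^m\|^2$. In (3) we have $E=L^2(\mu)$. Hence Lemma \ref{chord}(2) applies to $v=t^q$, and $c=y$ for two gaps.
\end{proof}

\begin{remark}
In \cite{Zal} atoms are counted by the rank of the \emph{sequence} that fills $A_B$, which is the largest number of linearly independent initial columns of $A_B$. If a representing measure exists, this number is $r$ by Lemma \ref{powers}.
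\end{remark}

\section{The THMP of degree $2k$ with gaps $(\beta_{2k-1})$ and $(\beta_{2k-2},\beta_{2k-1})$}\label{S3}

In both problems of this section we take for $e_k$ an endpoint of the chord. The matrices $A_B,A_C,A_D$ are called $A_{\widetilde\beta},A_{\widehat\beta},\widetilde A$ in \cite[Theorems 3.1 and 3.5]{Zal}. The smallest values of $k$, listed separately there, fall under (a) below, since then $A_B=(\beta_0)$ and $C=\emptyset$. In all four theorems, (2)$\Rightarrow$(1) needs no proof.

\subsection{The THMP with gap $(\beta_{2k-1})$}

\begin{theorem}\label{T1}
Let $k\ge1$ and let $\beta$ have the gap $(\beta_{2k-1})$. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a representing measure.
\item $\beta$ has an $r$-atomic representing measure.
\item $A_\beta$ is ppsd and one of the following holds:
\begin{enumerate}
\item $A_B\succ0$.
\item $\Rank A_C=\Rank A_B=\Rank A_D$.
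\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). If $A_B$ is singular, Lemma \ref{powers} gives $N_0\le|C|$ and then $E_C=L^2(\mu)$. So the three ranks in (b) equal $N_0$.

(3)$\Rightarrow$(2). Since $|D|=|B|$, we have $\Rank A_D\le r$ in both cases. By Lemma \ref{chord}(2), the vector $e_k:=f_+\in E$ has $\|e_k\|^2=\beta_{2k}$. Hence $e_0,\ldots,e_k$ is a chain that fits $\beta$. Apply Lemma \ref{chain} with $V=E$.
\end{proof}

\subsection{The THMP with gaps $(\beta_{2k-2},\beta_{2k-1})$}

\begin{theorem}\label{T2}
Let $k\ge2$ and let $\beta$ have the gaps $(\beta_{2k-2},\beta_{2k-1})$. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a representing measure.
\item $\beta$ has an $r$-atomic or an $(r+1)$-atomic representing measure.
\item $A_\beta$ is ppsd, $c\le y_+$, and one of the following holds:
\begin{enumerate}
\item $A_B\succ0$.
\item $\Rank A_C=\Rank A_B=\Rank\begin{pmatrix}A_B&s\end{pmatrix}=\Rank A_D$.
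\end{enumerate}
\end{enumerate}
Moreover, under these conditions an $r$-atomic representing measure exists if and only if $c\in\{y_-,y_+\}$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Lemma \ref{nec} gives $c\le y_+$ and $s\in\cC(A_B)$. If $A_B$ is singular, then $E_C=L^2(\mu)$ as before, and (b) follows.

(3)$\Rightarrow$(2). In both cases $\Rank A_D\le r$ and $s\in\cC(A_B)$. Choose a sign for which $c\le y_\pm$. In a space containing $E$, take $z\perp E$ with $\|z\|^2=y_\pm-c$, and put
\[
e_{k-1}:=h+z,\qquad e_k:=f_\pm.
\]
By \eqref{h} and Lemma \ref{chord}, $\|e_{k-1}\|^2=y_\pm=\ip{e_{k-2}}{e_k}$ and $\|e_k\|^2=\beta_{2k}$. So $e_0,\ldots,e_k$ is a chain that fits $\beta$. Lemma \ref{chain} with $V=E+\RR z$ gives a measure with $r$ atoms if $c=y_\pm$, and with $r+1$ atoms otherwise.

This construction and Lemma \ref{nec}(3) also prove the last assertion.
\end{proof}

\section{The THMP of degree $2k$ with gaps $(\beta_1)$ and $(\beta_1,\beta_2)$}\label{S4}

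Now the vector to be chosen on the chord is $e_0$. Put
\[
B'=B\setminus\{k\},\qquad D'=D\setminus\{k\},\qquad H=E_{B'}.
\]
We will use twice that
\begin{equation}\label{tangent}
A_B\succ0,\quad A_{D'}\succ0,\quad d=0\qquad\Longrightarrow\qquad f\notin H.
\end{equation}
Indeed, $A_{D'}$ is then the Gram matrix of $f$ and the $e_i$ with $i\in C\setminus\{k\}$. So the vector $f\in E_C$ lies outside $E_{C\setminus\{k\}}=E_C\cap H$.

\subsection{The THMP with gap $(\beta_1)$}

In \cite[Theorem 4.1]{Zal} the matrices $A_B$, $A_{B'}$, $A_C$, $A_D$, $A_{D'}$ are called $A_{\widetilde\beta}$, $A_{\widehat\beta}$, $A_{\breve\beta}$, $\widehat A$, $\widetilde A$.

\begin{theorem}\label{T3}
Let $k\ge2$ and let $\beta$ have the gap $(\beta_1)$. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a representing measure.
\item $\beta$ has an $r$-atomic or an $(r+1)$-atomic representing measure.
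\item $A_\beta$ is ppsd and one of the following holds:
\begin{enumerate}
\item $A_B\succ0$ and $A_{D'}\succ0$.
\item $\Rank A_{B'}=\Rank A_B=\Rank A_C$.
\end{enumerate}
\end{enumerate}
Moreover, under these conditions an $r$-atomic representing measure fails to exist if and only if \textup{(b)} holds and $\Rank A_D>r$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). We use Lemma \ref{powers}. If $N\ge k$, both $t,\ldots,t^k$ and $1,\ldots,t^{k-1}$ are linearly independent, which gives (a). If $N<k$, the three ranks in (b) equal $N$.

(3)$\Rightarrow$(2). Any $e_0\in\Sigma$ makes $e_0,\ldots,e_k$ a chain that fits $\beta$, except that $\|e_0\|^2$ may be smaller than $\beta_0$.

Assume (a). Then $H$ is a hyperplane of $E$, and $\|f_\pm\|^2=\beta_0$ because $n\neq0$. It suffices to find an endpoint outside $H$: with this endpoint as $e_0$, Lemma \ref{chain} gives an $r$-atomic representing measure. Suppose that $f_-,f_+\in H$. Then $f\in H$, so $d>0$ by \eqref{tangent}, and hence $n\in H$. Write $n=\sum_{i=1}^{k-1}a_ie_i$ and put $n'=\sum_{i=1}^{k-1}a_ie_{i+1}$. In the chain with $e_0=f$ we have
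\[
\ip{n'}{e_j}=\ip n{e_{j+1}}\qquad(0\le j<k).
\]
The right side vanishes for $j\ge1$, so $n'\perp H$. Since $e_0\in H$, the case $j=0$ gives $\ip n{e_1}=0$, contrary to the choice of $n$.

Assume (b). Then $H=E_C=E$. Apply Lemma \ref{chain} with $e_0=f$ and add $d^2\delta_0$ to the resulting $r$-atomic measure. The sum represents $\beta$. If $\Rank A_D\le r$, then $d=0$ and there are $r$ atoms.

Together with Lemma \ref{nec}(3), this also proves the last assertion.
\end{proof}

\subsection{The THMP with gaps $(\beta_1,\beta_2)$}

In \cite[Theorem 4.5]{Zal} the matrices $A_B$, $A_{B'}$, $A_C$, $A_D$, $A_{D'}$ are called $A_{\overline\beta}$, $A_{\widetilde\beta}$, $A_{\overline{\overline\beta}}$, $\widetilde A$, $\overline A$, and our cases (a), (b), (c) are (a)(i), (a)(ii), (b). Put $c'=\pi_{B'}(1,1)$. If $s\in\cC(A_B)$, then by \eqref{proj} $c'$ is the squared norm of the projection of $h$ onto $H$. So $c'<c$ means that $h\notin H$.

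\begin{theorem}\label{T4}
Let $k\ge3$ and let $\beta$ have the gaps $(\beta_1,\beta_2)$. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a representing measure.
\item $\beta$ has an $r$-atomic or an $(r+1)$-atomic representing measure.
\item $A_\beta$ is ppsd, $c\le y_+$, and one of the following holds:
\begin{enumerate}
\item $A_B\succ0$, $A_{D'}\succ0$ and $c<y_+$.
\item $A_B\succ0$, $c'<c$ and $y_-\le c$.
\item $\Rank A_{B'}=\Rank A_B=\Rank\begin{pmatrix}s&A_B\end{pmatrix}$.
\end{enumerate}
\end{enumerate}
Moreover, under these conditions:
\begin{itemize}
\item A representing measure whose support has exactly $r$ nonzero points exists if and only if \textup{(b)} or \textup{(c)} holds.
\item An $r$-atomic representing measure exists if and only if \textup{(b)} or \textup{(c)} holds, and in addition $c\in\{y_-,y_+\}$ and $\Rank A_D\le r$.
\end{itemize}
\end{theorem}

\begin{proof}
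(1)$\Rightarrow$(3). By Lemma \ref{nec}, $s\in\cC(A_B)$ and $\max(c,y_-)\le y\le y_+$ for $y=\int t^2d\mu$. Now use Lemma \ref{powers}.
\begin{itemize}
\item If $N\ge k$, both $t,\ldots,t^k$ and $1,\ldots,t^{k-1}$ are independent. In particular $t\notin E$, so $c<y$. This gives (a).
\item If $N=k-1$, both $t^2,\ldots,t^k$ and $t,\ldots,t^{k-1}$ are bases of the span of $t,\ldots,t^k$. So $h=t\notin H$ and $c=y$. This gives (b).
\item If $N\le k-2$, then $\Rank A_{B'}=\Rank A_B=N$. This gives (c).
\end{itemize}

(3)$\Rightarrow$(2). In all cases $s\in\cC(A_B)$, so $h$ is defined.

Assume (a). Choose $v\in\Sigma$ with $\ip v{e_2}>c$, and not an endpoint if $d>0$. This is possible since $c<y_+$. Fill one gap by $\beta_2:=\ip v{e_2}$, and take $z,z'\perp E$ with $\|z\|^2=\beta_2-c>0$ and $\|z'\|^2=\beta_0-\|v\|^2$. Then $A_{\{1,\ldots,k\}}$ is the Gram matrix of the independent vectors $h+z,e_2,\ldots,e_k$, and $A_{\{0,2,\ldots,k\}}$ is the Gram matrix of $v+z',e_2,\ldots,e_k$. Furthermore $v+z'\notin H$: for $d>0$ because $z'\ne0$, and for $d=0$ by \eqref{tangent}. Hence $A_{\{0,2,\ldots,k-1\}}\succ0$. Case (a) of Theorem \ref{T3} gives a representing measure with $k=r+1$ atoms.

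Assume (b) or (c), and put $e_1:=h$. Then $e_1,\ldots,e_k$ is a chain. The vectors $e_1,\ldots,e_{k-1}$ span $E$, since in (b) $h$ lies outside the hyperplane $H$, and in (c) $H=E$. The operator $T$ of Lemma \ref{chain} has $e_2,\ldots,e_k$ in its range, so it is invertible. Put $e_0:=T^{-1}e_1$. As $e_i=T^ie_0$ and $T$ is symmetric, $e_0,\ldots,e_k$ is a chain. Therefore $e_0\in L$ and $\ip{e_0}{e_2}=\|e_1\|^2=c$. In fact $e_0\in\Sigma$. In (b) this follows from $y_-\le c\le y_+$ and Lemma \ref{chord}(1). In (c) we have $E_C=TH=E$, so $L=\Sigma=\{f\}$. Lemma \ref{chain} now gives an $r$-atomic measure $\nu$, whose atoms are eigenvalues of $T$ and so are nonzero, and
\begin{equation}\label{measure}
\nu+(\beta_0-\|e_0\|^2)\,\delta_0
\end{equation}
represents $\beta$.

It remains to prove the last two assertions. The measure \eqref{measure} has $r$ nonzero atoms. If $c\in\{y_-,y_+\}$ and $\Rank A_D\le r$, then $\|e_0\|^2=\beta_0$ by Lemma \ref{chord}, so it has no other atom. Conversely, a measure of either kind has $N\le r\le k-1$, which gives (b) or (c) by the first part of the proof. For an $r$-atomic measure, Lemma \ref{nec}(3) gives the additional conditions.
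\end{proof}

\begin{example}\label{counter}
It is asserted in \cite[Theorem 4.5]{Zal}, and again in \cite[Corollary 4.7]{Zal}, that (b) or (c) alone yields an $r$-atomic measure. Let $k=3$ and write $*$ for a gap.
\begin{itemize}
\item The sequence $(2,*,*,1,1,1,1)$ is represented by $\delta_0+\delta_1$ and satisfies (c) with $r=1$. A representing measure $\rho\delta_a$ would have $\rho a^3=\rho a^4=1$. Then $\rho=1\ne\beta_0$, so there is none.
\item The sequence $(3,*,*,0,2,0,2)$ is represented by $\delta_{-1}+\delta_0+\delta_1$ and satisfies (b) with $r=2$. Here $c=2$ and $y_\pm=\pm\sqrt6$, so there is no $2$-atomic representing measure.
\end{itemize}
\end{example}

\begin{remark}
We have kept the conditions of \cite{Zal}, but some of them can be dropped. For two gaps, if $A_\beta$ is ppsd and $A_B\succ0$, then
\[
c\ge\tfrac12(y_-+y_+).
\]
Reversing the sequence does not change these numbers, so we may assume that the gaps are $(\beta_{2k-2},\beta_{2k-1})$. Write $h=\sum_{i=0}^{k-2}a_ie_i$, put $a_{-1}=0$, and let $T$ be the operator of the chain $e_0,\ldots,e_{k-2},h$. By the symmetry of $T$, we have $Th\in L$ and $\ip{Th}{e_{k-2}}=c$. The coefficient of $e_{k-2}$ in $Th$ is
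\[
a_{k-2}^2+a_{k-3}=\tfrac12\big((\tr T)^2+\tr(T^2)\big)\ge0.
\]
Thus $Th=f+\lambda n$ with $\lambda=\ip{Th}n\ge0$, which proves the inequality. Consequently the condition $y_-\le c$ in Theorem \ref{T4}(b) is automatic. So is $A_{D'}\succ0$ in Theorem \ref{T4}(a), because $c<y_+$ forces $d>0$ and hence $A_D\succ0$.
\end{remark}

\end{document}
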